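\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\emin}{\check{\eta}}
\newcommand{\emax}{\hat{\eta}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Bed pressure bounds the height of steady water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The height of a water wave is commonly estimated from the pressure on the bed. In the linear theory the height is proportional to the oscillation of the pressure, with a factor that grows exponentially with the depth. We prove an explicit inequality of the same form for the full nonlinear problem. It holds for steady irrotational waves of any amplitude, including extreme waves, and requires neither symmetry nor periodicity. Its dependence on the depth is optimal up to the constant in the exponent. The main step is to show that every such flow continues harmonically above its troughs, to a horizontal strip that reaches the stagnation level. In particular, the long-wave series of Boussinesq and Rayleigh converges in the whole fluid, even at the corner of the highest solitary wave.
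\end{abstract}

\maketitle

\section{Introduction} \label{s:introduction}

We study two-dimensional steady gravity waves on an irrotational flow of finite depth, in units where gravity, density and mass flux equal $1$. Such waves are often observed only through the pressure $P$ recorded on the bed, and one wants to know their height $H$, measured from trough to crest. For an infinitesimal wave with wavenumber $k$ on water of depth $d$ the answer is
\begin{equation} \label{transfer}
H = \cosh(kd) \osc P, \qquad \osc P = \sup P - \inf P;
\end{equation}
see \cite{ES}. The question is what remains of \eqref{transfer} at finite amplitude. Can a high wave leave a disproportionately small trace on the bed?

Exact relations between the bed pressure and the profile were found by Oliveras, Vasan, Deconfinck and Henderson \cite{OVDH}, who analysed their equation by the implicit function theorem. Other reconstructions are due to Constantin \cite{C12} for solitary waves, to Clamond and Constantin \cite{CC} for periodic waves, and to Clamond and Henry \cite{CH} for extreme ones. All of these continue a harmonic function upwards from its Cauchy data. This is an unstable operation (see \cite{LVC} for the effect of noise), so they do not by themselves estimate $H$. The problem of estimating $H$ with no restriction on the amplitude was taken up by Constantin \cite{C14}, whose results for Stokes waves include the lower bound $H \geq \osc P$. To our knowledge, no upper bound proportional to $\osc P$ was known at arbitrary amplitude, even for Stokes waves.

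The question is tied to an older one. The series of Boussinesq \cite{Bous} and Rayleigh \cite{Ray} expands the stream function in powers of the distance from the bed, and the formula of \cite{OVDH} expresses it by a Fourier transform of bed data. In effect, both presuppose that the flow continues harmonically into the air above the troughs. Lewy \cite{Lewy} continued the flow across a regular point of the surface by solving a complex differential equation, but his result is local. For Stokes waves, global continuation has been studied in the plane of the complex potential \cite{Grant,PT,CT}. For a general harmonic function below a wavy boundary such representations can fail, however small the amplitude is \cite{WV}.

In this paper we answer both questions for arbitrary steady waves. We prove that
\[
H \leq 256 \exp(32\, \emin^3) \osc P,
\]
where $\emin$ is the least depth of the fluid. We also prove that the flow continues up to the mirror image of the crest level in the stagnation level.

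The proof uses the flow force function of Basu \cite{Basu}. As in Lokharu \cite{Lok}, we take this function as an independent variable and estimate it by the maximum principle. We write Lewy's equation in the new variable, in which it has no singular points below the required height. Its solution reflects the air into the water, and our estimates for the flow force function show that the reflected points never reach the bed. Consequently the continued flow differs from a uniform stream by at most a multiple of $H$, and the height estimate follows from the three lines theorem.

\section{Statement of the problem} \label{s:statement}

Let $D = \{0<y<\eta(x)\}$ be the fluid domain and $\Gamma = \{y=\eta(x)\}$ the free surface. The stream function satisfies
\begin{subequations}\label{sys}
\begin{alignat}{2}
\Delta\psi&=0 &\qquad& \text{in } D, \label{sys:lap}\\
\tfrac 12|\nabla\psi|^2 + y &= r && \text{on } \Gamma, \label{sys:bern}\\
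\psi &= 1 && \text{on } \Gamma, \label{sys:top}\\
\psi &= 0 && \text{on } y=0, \label{sys:bot}
\end{alignat}
\end{subequations}
where $r$ is the Bernoulli constant. By a \emph{steady wave} we mean a solution such that $\eta\colon\R\to(0,\infty)$ is locally Lipschitz and not constant, $\psi\in C^1(\overline D)$, and $\nabla\psi$ is bounded and uniformly continuous. The surface may touch the stagnation level $y=r$. Thus Stokes waves, solitary waves and their extreme forms are all included. We put
\[
\emin=\inf\eta, \qquad \emax=\sup\eta\leq r, \qquad H=\emax-\emin.
\]
The velocity and the pressure on the bed are $u(x)=\psi_y(x,0)$ and $P(x)=r-\tfrac12u^2(x)$.

\begin{theorem}\label{thm:height}
Every steady wave satisfies
\begin{equation}\label{height}
\osc P \leq H \leq 256\exp(32\,\emin^3)\osc P .
\end{equation}
\end{theorem}

In physical units $\emin^3$ is $g\emin^3/Q^2$, where $Q$ is the flux. To see that the exponential cannot be avoided, take the Stokes waves that bifurcate from a stream of depth $d>1$. Their limiting wavenumber solves $kd\coth(kd)=d^3$, so that $kd>d^3-1$. By \eqref{transfer}, as the amplitude tends to zero,
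\[
H/\osc P \to \cosh(kd) > \tfrac12\exp(d^3-1).
\]
Hence the number $32$ cannot be replaced by any number less than $1$, whatever factor stands in front. We have not tried to optimize the two constants.

Theorem \ref{thm:height} will be deduced from the following result.

\begin{theorem}\label{thm:strip}
For every steady wave, $\psi$ extends to a harmonic function, odd in $y$, in the strip
\[
|y|<h:=2r-\emax .
\]
Moreover, $1<\psi<2$ for $\eta(x)<y<h$.
\end{theorem}

Note that $h\geq r\geq\emax$, and both inequalities are strict when $\emax<r$. For an extreme wave $h=r$, and the strip is then the widest possible. Indeed, the crest is a corner \cite{AFT}, so by \eqref{sys:bern} the function $|\nabla\psi|^2$ vanishes there only to first order.

\begin{corollary}\label{cor}
For every steady wave the Boussinesq--Rayleigh expansion
\begin{equation}\label{series}
\psi(x,y)=\sum_{n=0}^\infty\frac{(-1)^n y^{2n+1}}{(2n+1)!}\,u^{(2n)}(x)
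\end{equation}
holds at every point of $\overline D$, stagnation points included. Its $n$-th term does not exceed $3(y/h)^{2n+1}$ in absolute value. If $U=u-c$ decays exponentially as $|x|\to\infty$ for some constant $c$, then also
\begin{equation}\label{fourier}
\psi(x,y)=cy+\frac1{2\pi}\int_\R\widehat U(k)\,\frac{\sinh(ky)}{k}\,e^{ikx}\,dk, \qquad |y|<h,
\end{equation}
and the integral converges absolutely.
\end{corollary}

The decay assumption holds for all smooth solitary waves, because they are supercritical \cite{KLW} and supercritical solitary waves decay exponentially \cite{CS}. Since $u=\sqrt{2(r-P)}$, formula \eqref{fourier} justifies the representation used in \cite{OVDH} for such waves at any amplitude. By Theorem \ref{thm:strip}, $\eta(x)$ is then the only root of $\psi(x,\cdot)=1$ in $(0,h)$.

\section{Proof of Theorem \ref{thm:strip}} \label{s:strip}

We shall use the constants
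\[
V=1/\emax, \qquad a=2(r-\emin), \qquad \mu=h-\emin=a-H .
\]
Since $0<H\leq a/2$, we have
\begin{equation}\label{mu}
H\leq a/2\leq\mu<a.
\end{equation}
The domain $D$ lies in a strip, so the maximum principle holds for bounded harmonic functions in $D$. It gives
\begin{equation}\label{psi}
0<\psi<1, \qquad 0\leq\psi-Vy\leq VH \qquad\text{in } D,
\end{equation}
and hence $u\geq V$. The complex velocity $w=\psi_y+i\psi_x$ is a holomorphic function of $z=x+iy$ and is real on the bed. Reflecting it in the bed and using \eqref{sys:bern}, we find $|w|\leq\sqrt a$ in $\overline D$. As the flux equals $1$, it follows that
\begin{equation}\label{basic}
V\leq u\leq\sqrt a, \qquad \sqrt a\,\emin\geq1 .
\end{equation}

\subsection{The complex flow force function} \label{s:ff}

On $\Gamma$ we have $\psi=1$ and $\psi_y\geq0$. Therefore, along $\Gamma$,
\begin{equation}\label{forms}
w\,dz=|w|\,|dz|, \qquad w^2dz=|w|^2d\bar z=2(r-\eta)\,d\bar z .
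\end{equation}
In particular $\psi_y=|w|(1+\eta'^2)^{-1/2}$ and $\psi_x=-\eta'\psi_y$ almost everywhere on $\Gamma$. Thus $\eta$ is of class $C^1$ on the open set $\{\eta<r\}$. We define
\[
A(z)=\int_0^z w^2\,dz, \qquad G(x,y)=\im A=\int_0^y(\psi_y^2-\psi_x^2)\,dy' .
\]
The flow force function of \cite{Basu,Lok} is $\tfrac12G+ry-\tfrac12y^2$. The function $G$ is harmonic and vanishes on the bed. By \eqref{forms} there is a constant $m$ such that
\begin{equation}\label{Gtop}
G=m+(r-\eta)^2 \qquad\text{on }\Gamma .
\end{equation}
The values corresponding to the crest and trough levels are
\[
\hat G=m+(r-\emax)^2, \qquad \check G=m+(r-\emin)^2=\hat G+\mu H .
\]

\subsection{Bounds on the free surface} \label{s:bounds}

For a Stokes wave the next inequality follows from the Cauchy--Schwarz inequality on the vertical line below a crest, a classical argument; compare \cite{KN,Ben}. Without symmetry we have to control the term $\psi_x^2$.

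\begin{lemma}\label{lem:crest}
We have $G\geq V$ on $\Gamma$, that is, $\hat G\geq V$.
\end{lemma}

\begin{proof}
By translation invariance it suffices to consider $x=0$. Let $k_n=n\pi/\emax$ and
\[
c_n=\int_0^{\eta(0)}\psi_y(0,y)\cos(k_ny)\,dy, \qquad s_n=\int_0^{\eta(0)}\psi_x(0,y)\sin(k_ny)\,dy .
\]
Since $c_0=1$, Parseval's identity on $(0,\emax)$ gives
\[
G(0,\eta(0))=V+2V\sum_{n\geq1}(c_n^2-s_n^2),
\]
and the series converges absolutely. Let $d\phi=w\,dz$ on $\Gamma$. By \eqref{forms} this is a non-negative measure, and its mass on $\{|x|<L\}$ is $O(L)$ as $L\to\infty$, because $w$ is bounded. We apply Cauchy's theorem to $e^{\mp k_nz}w$ in $D\cap\{\pm x>0\}$ and take imaginary parts. The bed does not contribute, and we obtain
\[
c_n\pm s_n=\int_{\pm x>0}e^{-k_n|x|}\sin(k_n\eta(x))\,d\phi(x).
\]
Hence for $0<\rho<1$
\[
\sum_{n\geq1}\rho^n(c_n^2-s_n^2)=\iint_{x'<0<x}\sum_{n\geq1}\big(\rho e^{-k_1(x-x')}\big)^n\sin(k_n\eta(x))\sin(k_n\eta(x'))\,d\phi(x)\,d\phi(x').
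\]
The inner sum is non-negative. Indeed, for $0<\rho'<1$ the Poisson sum $\sum\rho'^n\cos n\vartheta$ is an increasing function of $\cos\vartheta$, while $\cos(\vartheta-\vartheta')\geq\cos(\vartheta+\vartheta')$ for $\vartheta,\vartheta'\in[0,\pi]$. It remains to let $\rho\to1$.
\end{proof}

Next we compare $G$ with linear combinations of $\psi$ and $y$. The resulting functions are close relatives of the flow force flux function of \cite{KLW}. Let
\begin{equation}\label{K}
K=\frac1{\emin}\Big(\frac{\mu^2\emax}{a}+\mu H\Big)=\frac{\mu\,(\mu\emin+a^2-\mu^2)}{a\emin},
\end{equation}
so that
\begin{equation}\label{aK}
a-K=\frac{(\emin-\mu)(a^2-\mu^2)}{a\emin}.
\end{equation}

\begin{lemma}\label{lem:trough}
We have $V\geq\mu/\sqrt a$, $K\leq\check G/\emin\leq a$ and $\emin\geq\mu$.
\end{lemma}

\begin{proof}
Take $0<p<\mu$ and $q>\sqrt a+p/\sqrt a$, and consider the harmonic function $\Psi=G-q\psi+py$. It vanishes on the bed. On $\Gamma$ it equals $\Psi_0(\eta)$, where
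\[
\Psi_0(y)=m+(r-y)^2+py-q.
\]
This function is convex and $\Psi_0(\emin)-\Psi_0(\emax)=(\mu-p)H>0$. Thus $\sup_\Gamma\Psi=\Psi_0(\emin)$.

Suppose that $\Psi_0(\emin)\geq0$. Then $\Psi\leq\Psi_0(\emin)$ in $D$. Let $x_n$ minimize $\eta(x)+x^2/n$, so that $\eta(x_n)\to\emin<r$ and $\eta'(x_n)\to0$. At the points $(x_n,\eta(x_n))$ we have $w\to\sqrt a$, and therefore
\[
\Psi\to\Psi_0(\emin), \qquad \Psi_y=\re w^2-q\re w+p\to a-q\sqrt a+p<0 .
\]
Since $w$ is uniformly continuous, $\Psi_y$ stays below a negative constant on vertical segments of a fixed length under these points. For large $n$ this gives $\Psi>\Psi_0(\emin)$ at their lower ends, a contradiction.

So $\Psi_0(\emin)<0$. Letting $p\to\mu$ and $q\to\sqrt a+\mu/\sqrt a$ and using Lemma \ref{lem:crest}, we find
\[
V+\frac\mu V\leq\hat G+\mu\emax=\check G+\mu\emin\leq\sqrt a+\frac{\mu}{\sqrt a}.
\]
Hence $V$ lies between $\mu/\sqrt a$ and $\sqrt a$. It follows that $\hat G\geq V=V^2\emax\geq\mu^2\emax/a$, which is the inequality $\check G\geq K\emin$. On the other hand $G_y=\re w^2\leq a$, so that $\check G\leq a\emin$. Thus $K\leq a$, and \eqref{aK} yields $\emin\geq\mu$.
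\end{proof}

By \eqref{Gtop} we have $G\leq\check G\leq\check Gy/\emin$ on $\Gamma$. The maximum principle then gives
\begin{equation}\label{Gy}
\emin\,G/\check G\leq y \qquad\text{in } D.
\end{equation}

\subsection{A barrier} \label{s:barrier}

The height of reflected points will be compared with the function
\[
B(\tau)=2\emin-\tau-(a-K)\big(e^{(\tau-\emin)/K}-1\big),
\]
which solves
\begin{equation}\label{B}
KB'=-(2r-\tau-B), \qquad B(\emin)=\emin .
\end{equation}

\begin{lemma}\label{lem:B}
For $\emin\leq\tau\leq h$ we have $B(\tau)\geq h-\tau$ and $B(\tau)\geq2\emin-\tau-13H$.
\end{lemma}

\begin{proof}
Put $\nu=\mu/K$. Since $a\geq K$ and $2\emin-h=\emin-\mu$, we need to show that $(a-K)(e^\nu-1)$ exceeds neither $\emin-\mu$ nor $13H$. By \eqref{K},
\[
\frac1\nu-\frac\mu a=\frac{a^2-\mu^2}{a\emin}>0.
\]
In view of \eqref{mu} this gives $\nu<2$, and \eqref{aK} gives
\[
a-K=(\emin-\mu)\Big(\frac1\nu-\frac\mu a\Big)\leq(\emin-\mu)\Big(\frac1\nu-\frac12\Big).
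\]
The first bound now follows from
\[
\Big(1-\frac\nu2\Big)(e^\nu-1)=\nu-\sum_{n\geq3}\frac{n-2}{2\,n!}\,\nu^n\leq\nu .
\]
For the second one, \eqref{aK} shows that $a-K\leq(a^2-\mu^2)/a\leq2H$, and $2(e^2-1)<13$.
\end{proof}

\subsection{Reflection in the free surface} \label{s:reflection}

We first check that $\lambda=\sigma+it=A(z)$ can serve as an independent variable. The function $A$ is real on the bed, and
\begin{equation}\label{Abounds}
A'(x)=u^2(x)\geq V^2, \qquad |A(x+iy)-A(x)|\leq ar .
\end{equation}
Along $\Gamma$ we have $d\sigma=2(r-\eta)\,dx$ by \eqref{forms}. The function $r-\eta$ cannot vanish on an interval, since $w$ would then vanish on a segment and hence identically. Therefore $\sigma$ increases strictly from $-\infty$ to $+\infty$ along $\Gamma$. So $A(\Gamma)$ is the graph of a continuous function, which is at least $V$ by Lemma \ref{lem:crest}. It is of class $C^1$ away from the images of stagnation points.

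Let $\Omega$ be the domain between this graph and the real axis. We apply the argument principle in $D\cap\{|x|<L\}$ and let $L\to\infty$, using \eqref{Abounds}. This shows that $A$ takes every value in $\Omega$ exactly once, and takes no value outside $\overline\Omega$. Hence $A$ maps $D$ conformally onto $\Omega$ and $\overline D$ homeomorphically onto $\overline\Omega$. We denote the inverse by $z(\lambda)$.

By \eqref{forms}, the function $s=\overline{z(\lambda)}$ satisfies
\begin{equation}\label{ode}
\frac{ds}{d\lambda}=\frac1Y, \qquad Y=2r+i\big(z(\lambda)-s\big),
\end{equation}
along the regular part of $A(\Gamma)$. This is Lewy's equation \cite{Lewy} in the variable $\lambda$. We are going to solve it inside $\Omega$ and to interpret $\zeta=\bar s=\xi+i\tau$ as a point of the region
\[
E=\{\xi+i\tau:\ \eta(\xi)<\tau<h\}
\]
above the surface. Note that $\Gamma\cap\{y<h\}$ contains no stagnation points, because $h=r$ whenever $\emax=r$.

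\begin{proposition}\label{prop}
There is an injective antiholomorphic map $Z\colon E\to D$ which extends continuously to $\Gamma\cap\{y<h\}$ as the identity and satisfies
\begin{equation}\label{Z}
\frac{\partial}{\partial\bar\zeta}A(Z)=2r+i(Z-\bar\zeta), \qquad \im Z\geq B(\tau).
\end{equation}
\end{proposition}

\begin{proof}
Fix $h_1\in(\emin,h)$. For every $x_0$ with $\eta(x_0)<h_1$ we solve \eqref{ode} along the vertical segment that descends from $\lambda_0=A(x_0+i\eta(x_0))$, with the initial value $s(\lambda_0)=x_0-i\eta(x_0)$. Writing $z(\lambda)=x+iy$ and $s=\xi-i\tau$, we have
\[
\re Y=2r-y-\tau\geq h-\tau, \qquad \im Y=x-\xi, \qquad \tau_t=-\re Y/|Y|^2 .
\]
As long as $\tau\leq h_1$, the function $Y$ is separated from zero and $\tau$ increases as $t$ decreases. So the solution exists until either $\tau=h_1$ or $t=0$, and we stop it there. With $\tau$ as the parameter,
\[
\frac{d\xi}{d\tau}=\frac{\xi-x}{\re Y}, \qquad \frac{dt}{d\tau}=-\frac{|Y|^2}{\re Y}.
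\]
Since $\sigma$ is constant, \eqref{Abounds} gives $|x-x_0|\leq2ar/V^2$. By Gronwall's inequality,
\begin{equation}\label{gron}
|\xi-x_0|\leq C(\tau-\eta(x_0)), \qquad |dt/d\tau|\leq C,
\end{equation}
where $C$ does not depend on $x_0$.

Let $\tau_*$ be the infimum of the values of $\tau$ at which some solution reaches $t=0$, and put $\tau_*=h_1$ if none does. Since $t\geq V$ initially, \eqref{gron} shows that $\tau_*>\emin$. Let $\Omega_*\subset\Omega$ consist of the points of our segments at which $\eta(x_0)<\tau<\tau_*$, and let $E_*=E\cap\{\tau<\tau_*\}$.

\emph{The set $\Omega_*$ is open and $s$ is holomorphic in it.} Near $\lambda_0$ the boundary of $\Omega$ is a $C^1$ graph. Picard's iteration for the integrated form of \eqref{ode} therefore gives a solution with the prescribed value at $\lambda_0$, which is holomorphic in $\Omega$ near $\lambda_0$ and continuous up to the boundary. The integrals are independent of the path by Cauchy's theorem. By uniqueness for \eqref{ode} along $A(\Gamma)$, this solution equals $\bar z$ there. By uniqueness along vertical lines, it coincides with $s$. Below $\lambda_0$ the right-hand side of \eqref{ode} is holomorphic in $(\lambda,s)$ near the graph of the solution. Hence this germ continues analytically down the segment, and the continuation again coincides with $s$ by uniqueness.

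\emph{The map $\lambda\mapsto\bar s$ is a bijection of $\Omega_*$ onto $E_*$.} Fix $\tau_0<\tau_*$ and a component $I$ of the set $\{\eta<\tau_0\}$. Each solution with $x_0\in I$ reaches the level $\tau_0$ exactly once. Since $\tau_t\neq0$, the corresponding points $\lambda$ form a smooth graph over $\sigma$. Along this graph $d\lambda=Y\,d\xi$, so $d\sigma=\re Y\,d\xi$, and $\xi$ is a strictly increasing continuous function of $x_0$. By \eqref{gron}, $\xi-x_0$ is bounded and tends to zero at any finite endpoint of $I$. Thus $x_0\mapsto\xi$ is a bijection of $I$ onto itself, which proves the claim.

Moreover, $(x_0,\tau)\mapsto(\xi,\tau)$ is a continuous bijection of the set $\{\eta(x)\leq\tau<\tau_*\}$ onto itself and is the identity on $\Gamma$. It is proper by \eqref{gron}, and so it is a homeomorphism. Consequently $Z=z(\lambda)$, regarded as a function of $\zeta=\bar s$, has all the required properties in $E_*$, except possibly the inequality in \eqref{Z}.

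\emph{The inequality in \eqref{Z} holds in $E_*$.} Fix $\xi$ with $\eta(\xi)<\tau_*$. The first relation in \eqref{Z} gives
\[
\partial_\tau G(Z)=-(2r-\tau-\im Z).
\]
For $\eta(\xi)\leq\tau<\tau_*$ we put $b=\emin\,G(Z)/\check G$ and $y=\im Z$. For $\emin\leq\tau\leq\eta(\xi)$ we put $b=\emin\,(m+(r-\tau)^2)/\check G$ and $y=\tau$. Then $b$ is continuous by \eqref{Gtop}, and $b(\emin)=\emin$. In both ranges
\[
(\check G/\emin)\,b'=-(2r-\tau-y)\leq0, \qquad b\leq y,
\]
where the last inequality follows from \eqref{Gy} in the first range and from $b\leq\emin$ in the second. Since $K\leq\check G/\emin$, we obtain $Kb'\geq-(2r-\tau-b)$. Comparison with \eqref{B} gives $b\geq B$. Thus $\im Z\geq B(\tau)$ in $E_*$, and by Lemma \ref{lem:B}
\begin{equation}\label{tlow}
t=G(Z)\geq KB(\tau)\geq K(h-h_1) \qquad\text{in }\Omega_* .
\end{equation}

\emph{No solution reaches $t=0$.} By \eqref{tlow} and Lemma \ref{lem:crest}, every solution satisfies $t\geq t_1:=\min\{V,K(h-h_1)\}$ at the level $\tau=\max\{\tau_*,\eta(x_0)\}$. By \eqref{gron} it cannot reach $t=0$ below the level $\tau_*+t_1/C$. If some solution did reach $t=0$, this would contradict the definition of $\tau_*$. Hence $\tau_*=h_1$. The maps obtained for different $h_1$ extend one another, and we conclude by letting $h_1\to h$.
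\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
We define
\begin{equation}\label{ext}
\psi(\zeta)=2-\psi(Z(\zeta)), \qquad \zeta\in E.
\end{equation}
This function is harmonic, takes values in $(1,2)$, and tends to $1$ on $\Gamma\cap\{y<h\}$. Since $A'=w^2$, it follows from \eqref{Z} that its complex velocity is the complex conjugate of $Y/w(Z)$, where $Y=2r+i(Z-\bar\zeta)$. On $\Gamma\cap\{y<h\}$ we have $Y=2(r-\eta)=|w|^2$, so this velocity tends to $w$. Thus the extension is of class $C^1$ across the $C^1$ arcs $\Gamma\cap\{y<h\}$, and it is harmonic for $0<y<h$ by Morera's theorem. Odd reflection in the bed completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:height}} \label{s:height}

The lower bound follows from \eqref{basic} and Lemma \ref{lem:trough}:
\[
\osc P\leq\frac{a-V^2}{2}\leq\frac{a^2-\mu^2}{2a}\leq H .
\]

For the upper bound we first show that the continued flow is close to a uniform stream. By \eqref{ext}, \eqref{psi}, \eqref{Z} and Lemma \ref{lem:B}, for $\zeta=\xi+i\tau\in E$ we have
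\[
\psi(\zeta)-V\tau\leq V(2\emax-\im Z-\tau)\leq15VH .
\]
Hence the harmonic function $\chi=15VH-\psi+Vy$ is non-negative for $0\leq y<h$, and $\chi\leq15VH$ in $\overline D$. Because $\mu\leq\emin$ and $\emin+\mu=h$, every open disc of radius $\mu$ centred on the line $y=\emin$ lies in this strip. At distance $\rho$ from the centre $(x,\emin)$, the Poisson representation of a non-negative harmonic function gives
\[
|w-V|=|\nabla\chi|\leq\frac{2\mu}{(\mu-\rho)^2}\,\chi(x,\emin).
\]
We take $\rho=7\mu/8$ and use $V\leq\sqrt a$ and $\mu\geq a/2$. This yields
\[
|w-V|\leq1920\,VH/\mu\leq2^{12}H/\sqrt a \qquad\text{on the line } y=y_2:=\emin+7\mu/8 .
\]
The function $w$ is bounded for $|y|\leq y_2$, since $|\psi|<2$ in a wider strip. By symmetry and the maximum principle, the last estimate holds for all $|y|\leq y_2$. With $c=u(0)$ we obtain
\[
|w-c|\leq M:=2^{13}H/\sqrt a \qquad\text{for } |y|\leq y_2 .
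\]

On the bed $u\geq V\geq\mu/\sqrt a\geq\sqrt a/2$, so that
\begin{equation}\label{delta}
\delta:=\sup|u-c|\leq\frac{\osc P}{V}\leq\frac{2\osc P}{\sqrt a}.
\end{equation}
Since $\delta\leq M$, the three lines theorem gives
\begin{equation}\label{three}
|w-c|\leq M(\delta/M)^\theta \qquad\text{for } 0\leq y\leq\emin+\mu/8, \qquad\text{where }\theta=\frac{3\mu}{4y_2}.
\end{equation}

Now we use Bernoulli's condition. The surface attains all heights in $(\emin,\emin+H/8]$, and the corresponding points lie in the strip in \eqref{three} because $H\leq\mu$. At these points $|w|$ takes all values in $[\sqrt{a-H/4},\sqrt a)$. This interval has length at least $H/(8\sqrt a)$. Thus the right-hand side of \eqref{three} is at least $H/(16\sqrt a)=2^{-17}M$. Therefore $M\leq2^{17/\theta}\delta$, and \eqref{delta} gives
\[
H\leq2^{17/\theta-12}\osc P .
\]
Finally, $\mu\geq a/2\geq1/(2\emin^2)$ by \eqref{basic}, so
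\[
\frac1\theta=\frac76+\frac{4\emin}{3\mu}\leq\frac76+\frac83\,\emin^3 .
\]
Since $17\cdot\frac76-12<8$ and $17\cdot\frac83\log2<32$, we arrive at \eqref{height}. \qed

\section{Proof of Corollary \ref{cor}} \label{s:cor}

Fix $x_0\in\R$. By Theorem \ref{thm:strip}, $\psi$ is the imaginary part of a function
\[
f(z)=\sum_{n\geq1}f_n\Big(\frac{z-x_0}{h}\Big)^n, \qquad f_n=\frac{h^n}{n!}\,u^{(n-1)}(x_0),
\]
which is holomorphic in the disc $|z-x_0|<h$. Since $|\psi|<2$, we have $|f_n|\leq8/\pi<3$. Putting $z=x_0+iy$, we obtain \eqref{series} for $|y|<h$, together with the bound for its terms.

It remains to consider a stagnation point, where $\eta(x_0)=r=h$. By \eqref{Z} and \eqref{Abounds},
\[
|\partial_\tau A(Z)|\leq2r+|\re Z-\xi|\leq C\big(1+|A(Z)-A(\xi)|\big) \qquad\text{in } E .
\]
Gronwall's inequality shows that $A(Z)-A(\xi)$ is bounded in $E$, and hence so is $Z-\zeta$. As $Z$ is injective and antiholomorphic, the Dirichlet integral of $\psi$ over the part of our disc lying in $E$ equals its Dirichlet integral over a bounded subset of $D$. Thus $\sum nf_n^2<\infty$, and the Cauchy--Schwarz inequality gives $\sum_{n\leq N}n|f_n|=o(N)$. Tauber's second theorem \cite[Chapter VII]{Hardy} states that an Abel summable series $\sum a_n$ with $\sum_{n\leq N}na_n=o(N)$ converges to its Abel sum. Since $\psi(x_0,y)\to1$ as $y\to h$, the expansion \eqref{series} holds at $y=h$ as well.

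Now let $U=u-c=O(e^{-\gamma|x|})$ with $\gamma>0$, and let $0<h_1<h$. The two functions
\[
(w-c)\exp\Big(\pm\gamma\Big(z+\frac{iz^2}{2h_1}\Big)\Big)
\]
are bounded on the lines $y=0$ and $y=h_1$ and grow at most exponentially between them. By the Phragm\'en--Lindel\"of principle and symmetry,
\[
|w-c|\leq Ce^{-\gamma|x|(1-|y|/h_1)} \qquad\text{for } |y|\leq h_1 .
\]
Shifting the contour of integration, we find $\widehat U(k)=O(e^{-h_2|k|})$ for every $h_2<h$. Hence $w-c=\frac1{2\pi}\int\widehat U(k)e^{ikz}\,dk$ for $|y|<h$. Taking the real part and integrating in $y$ gives \eqref{fourier}. \qed

\end{document}
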